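\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtcolorbox{result}{colback=white,colframe=green!40!black}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SGD}{\textsf{SGD}}

\title{\textbf{When Does Vanilla SGD Converge with High Probability\\ under Heavy-Tailed Noise?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fatkhullin, H\"ubler and Lan proved that projected stochastic gradient descent (SGD) is optimal in expectation for convex problems on bounded sets, even if the stochastic gradients have only a finite $p$-th moment, $p\in(1,2]$. Their guarantee and its successors depend polynomially on the inverse failure probability $1/\delta$, and this dependence was suspected to be unavoidable without clipping or normalization. We show that it is avoidable. On a set of diameter $D$, with moment bound $G$, the plain average of $T$ constant-step SGD iterates has error at most $5GD(\ln(1/\delta)/T)^{1-1/p}$ with probability $1-\delta$, which is minimax optimal. More generally, for initial distance $R\le D\le\infty$, we prove that the best guarantee over all deterministic step-sizes and averaging weights is, up to absolute constants,
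\[
G\min\Big\{R,\ \frac{R\,\delta^{-1/p}}{T^{1-1/p}},\ D\Big(\frac{\ln(1/\delta)}{T}\Big)^{1-1/p}\Big\}.
\]
We also determine the best rate in expectation. For strongly convex problems, a trimmed average of a single SGD trajectory is minimax optimal in high probability without knowledge of $p$ or $G$. For smooth non-convex problems, we close the gap between the known upper and lower bounds in $\delta$, and we obtain logarithmic dependence when the objective is bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the problem
\begin{equation}\label{eq:problem}
\min_{x\in\cX}F(x)
\end{equation}
on a closed convex set $\cX\subseteq\R^d$, and write $F^*=\inf_\cX F$. At step $t$, an oracle returns an estimate $g_t$ of the gradient at the current point $x_t$. Let $\cF_t=\sigma(g_1,\dots,g_t)$ and $\E_t=\E[\,\cdot\mid\cF_{t-1}]$. When $F$ is convex, $\nabla F(x_t)$ may be any subgradient.

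\begin{assumption}\label{ass:BM}
For some $p\in(1,2]$ and $G>0$, and for all $t$,
\[
p\text{-BM}\qquad \E_t[g_t]=\nabla F(x_t),\qquad \E_t\norm{g_t}^p\le G^p .
\]
\end{assumption}

This includes the model of \cite{FHL}, where $g_t=\nabla f(x_t,\xi_t)$ for independent samples $\xi_t$. In the non-convex setting we bound the central moment instead. The method is the following, with a deterministic starting point and deterministic step-sizes.

\begin{result}
\centering
\SGD:\qquad $x_1\in\cX$,\qquad $x_{t+1}=\Pi_\cX(x_t-\eta_tg_t)$,\qquad $\eta_t\ge0$.
\end{result}

\noindent Here $\Pi_\cX$ is the Euclidean projection. Throughout, $\delta$ is the failure probability and
\[
q=1-\frac1p,\qquad \ell=\ln\frac1\delta,\qquad \Delta_t=F(x_t)-F^*,\qquad \bar x_T=\frac1T\sum_{t=1}^Tx_t .
\]

For convex $F$ on a set of diameter $D$, Fatkhullin, H\"ubler and Lan \cite[Theorem 3.2]{FHL} and Liu \cite{LiuOCO} proved that \SGD{} attains the optimal expected error $O(GDT^{-q})$. Markov's inequality turns this into $O(GDT^{-q}/\delta)$ with probability $1-\delta$, whereas clipped methods pay only a power of $\ell$. Both papers suggest that the difference is real. The first proves a lower bound polynomial in $1/\delta$ on the real line and conjectures that it extends to bounded sets \cite[Section 3.2]{FHL}. The second considers a logarithmic bound unlikely even on bounded sets, while leaving the average iterate open \cite[Appendix A]{LiuOCO}.

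A simple calculation shows why bounded sets might behave differently. With probability about $\delta$, one of $T$ gradients can have norm $G(T/\delta)^{1/p}$. On the real line, the iterate moves in proportion to this outlier. On a bounded set it moves by at most $D$, so what matters is the \emph{number} of outliers. For $\eta=(D/G)(\ell/T)^{1/p}$, each step has $\eta\norm{g_t}\ge D$ with conditional probability at most $\ell/T$. The number of such steps is therefore $O(\ell)$ with probability $1-\delta$. The usual analysis misses this, because it bounds a noise martingale and a sum of powers of $\norm{g_t}$ separately, and each of these is heavy-tailed. We apply concentration to the potential itself.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\toprule
Setting & Earlier bound for \SGD & This paper & Theorem & Tight for\\
\midrule
Convex, diameter $D$ & $GD\,\delta^{-1}T^{-q}$ \cite{FHL,LiuOCO} & $GD\,(\ell/T)^q$ & \ref{thm:bounded} & all methods\\
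Convex, any domain & $GR\,\delta^{-2/p}T^{-q}$ \cite{LiuExp} & $GR\,\delta^{-1/p}T^{-q}$ & \ref{thm:main} & \SGD\\
Strongly convex & $\frac{G^2}{\mu}\delta^{-2/p}T^{-2q}$ \cite{FHL,LiuExp} & $\frac{G^2}{\mu}(\ell/T)^{2q}$ & \ref{thm:sc} & all methods\\
Non-convex & $\sigma\sqrt{L\Delta}\,\delta^{-2/p}T^{-q}$ \cite{FHL} & $\sigma\sqrt{L\Delta}\,\delta^{-1/p}T^{-q}$ & \ref{thm:nc}, \ref{thm:nclower} & \SGD\\
Non-convex, bounded $F$ & polynomial in $1/\delta$ & $\sigma\sqrt{L\Lambda}\,(\ell/T)^q$ & \ref{thm:nc} & ---\\
\bottomrule
\end{tabular}
\caption{Leading error terms with probability $1-\delta$. The error is the objective gap in the first three rows and the squared average gradient norm in the last two. The earlier bounds follow from the cited moment bounds by Markov's inequality; for $p=2$, \cite{Suv} has $\delta^{-1/2}$ in the first row. The quantities $R$, $\Delta$ and $\Lambda$ bound $\norm{x_1-x^*}$, $\Delta_1$ and $\sup F-\inf F$. The third row uses a trimmed average as output.}
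\label{tab:summary}
\end{table}

\paragraph{Contributions}
Table~\ref{tab:summary} lists the high-probability results. None of them changes the \SGD{} update.

\textbf{Convex.} On bounded sets, we prove that the in-expectation inequality of \cite{FHL} holds with probability $1-\delta$ after adding a single term $D^2\ell$. This gives the optimal rate $GD(\ell/T)^q$ and disproves the conjectured lower bound for the average iterate. To our knowledge, it is the first bound logarithmic in $1/\delta$ for unmodified \SGD{} under a moment assumption alone, even for $p=2$. Our main result, Theorem~\ref{thm:main}, determines the best possible guarantee of averaged \SGD{} jointly in $G,R,D,T$ and $\delta$. It also determines the best expected error. If the domain may be unbounded, this is $\Theta(GR\,T^{-(p-1)/2})$, which is slower than the minimax rate for every $p<2$.

\textbf{Strongly convex.} With $\eta_t\asymp\ell/(\mu t)$, the average of the most tightly clustered majority of the late iterates has the optimal error $O(\frac{G^2}{\mu}(\ell/T)^{2q})$. The procedure uses only $\mu$ and $\delta$.

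\textbf{Non-convex.} The upper and lower bounds of \cite{FHL} have confidence factors $\delta^{-2/p}$ and $\delta^{-1/p}$. We show that $\delta^{-1/p}$ is correct, and we extend the lower bound from non-increasing step-sizes to all deterministic step-sizes and weights. For bounded objectives the dependence becomes logarithmic, with no projection.

\section{Related Work}

Detailed comparisons follow the individual theorems. Here we describe the context and the origin of our tools.

\textbf{High probability through modified gradients.} Logarithmic confidence dependence under moment assumptions has been obtained by truncation \cite{Nazin}, clipping \cite{Gorbunov,Sadiev,LiuZhou} and normalization \cite{Hubler}. For non-smooth convex and strongly convex problems, the orders $(\ell/T)^q$ and $(\ell/T)^{2q}$ are known to be minimax optimal \cite{LiuClip,Zhang}. Those two works also treat a finer model with directional moments, which we do not consider. Our contribution is that these orders are reached without processing the gradients.

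\textbf{Unmodified methods.} Besides \cite{FHL,LiuOCO}, Liu \cite{LiuExp} bounds the $p/2$-th moment of the error of \SGD{} and related methods on arbitrary domains. Tail bounds for unclipped methods under higher moments appear in \cite{Eldowa,Suv}, and they contain terms polynomial in $1/\delta$.

\textbf{Negative results.} Polynomial lower bounds for \SGD{} on unconstrained problems are given in \cite{Sadiev,FHL,Suv}. The bounded-domain example of \cite[Appendix A]{LiuOCO} has $p=2$ and does not cover the average iterate or general step-sizes. It matters that Assumption~\ref{ass:BM} is conditional on the past: under an unconditional moment bound, a factor $\delta^{-1/p}$ is unavoidable for online learners \cite[Appendix F]{Aggarwal}.

\textbf{Tools.} Deducing exponential tails from the drift of a bounded potential is a classical idea in probability \cite{Khas,Hajek}. Exponential supermartingales are used for \SGD{} with sub-Gaussian noise in \cite{LiuLight}. Our lower bounds use the rare jump of \cite[Lemma 5.13]{FHL} and the rarely informative oracle that goes back to \cite{NY}. We combine them across dyadic scales to handle arbitrary schedules.

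\section{Convex Setting}\label{sec:convex}

\begin{assumption}\label{ass:convex}
$F$ is convex on $\cX$ and has a minimizer $x^*\in\cX$. Moreover, $\norm{x_1-x^*}\le R$ and $\operatorname{diam}\cX\le D$, where $0<R<\infty$ and $R\le D\le\infty$.
\end{assumption}

Let $\cP$ be the class of all instances (set, function, starting point and oracle) that satisfy Assumptions~\ref{ass:BM} and~\ref{ass:convex} with given $p,G,R,D$. A \emph{schedule} consists of deterministic step-sizes $\eta_1,\dots,\eta_T\ge0$ and weights $w_1,\dots,w_{T+1}\ge0$ with sum one. It may depend on $p,G,R,D,T,\delta$. Its output is $x^w=\sum_tw_tx_t$, which covers the last iterate and all the usual averages. The best guarantees available to \SGD{} are
\begin{align*}
Q_T(\delta)&=\inf_{\eta,w}\ \inf\Big\{\varepsilon:\ \sup_{\cP}\Pr\big(F(x^w)-F^*>\varepsilon\big)\le\delta\Big\},\\
E_T&=\inf_{\eta,w}\ \sup_\cP\ \E\big[F(x^w)-F^*\big].
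\end{align*}
With the convention $\infty^0=1$, put
\begin{equation}\label{eq:rates}
\Psi=G\min\Big\{R,\ \frac{R}{\delta^{1/p}T^q},\ D\Big(\frac\ell T\Big)^q\Big\},\qquad
\Phi=G\min\Big\{\frac{R}{T^{(p-1)/2}},\ \frac{R^{2q}D^{1-2q}}{T^q}\Big\}.
\end{equation}

\begin{result}
\begin{theorem}[Exact rates of \SGD]\label{thm:main}
For all $p\in(1,2]$, $G>0$, $R$ and $D$ as in Assumption~\ref{ass:convex}, $T\ge1$ and $\delta\in(0,1/64]$,
\[
\frac{\Psi}{400}\le Q_T(\delta)\le24\,\Psi,\qquad\qquad \frac{p-1}{400}\,\Phi\le E_T\le5\,\Phi .
\]
Both upper bounds are attained by a constant step-size and the plain average $\bar x_T$. Both lower bounds hold already for linear functions of one variable.
\end{theorem}
\end{result}

Sections~\ref{sec:bounded} and~\ref{sec:any} prove the upper bounds, and Section~\ref{sec:lower} proves the lower bounds.

\subsection{Upper Bound on Bounded Sets}\label{sec:bounded}

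We use the potential $\exp(\norm{x_t-u}^2/(2D^2))$. Its logarithm has bounded increments, however large $g_t$ is. To compute its drift without a second moment, we observe that on $\cX$ the squared distance agrees with a Huber function, which grows only linearly far from $\cX$ (Lemma~\ref{lem:huber}).

\begin{result}
\begin{theorem}\label{thm:bounded}
Let Assumption~\ref{ass:BM} hold and $\operatorname{diam}\cX\le D<\infty$. Fix $u\in\cX$, $\delta\in(0,1)$ and step-sizes $\eta_t\ge0$. With probability at least $1-\delta$, simultaneously for all $T\ge1$,
\begin{equation}\label{eq:bounded}
\sum_{t=1}^T\eta_t\ip{\nabla F(x_t)}{x_t-u}\le\frac12\norm{x_1-u}^2+D^2\ell+3D^{2-p}G^p\sum_{t=1}^T\eta_t^p .
\end{equation}
If also Assumption~\ref{ass:convex} holds, $\delta\le1/e$ and $\eta_t\equiv\frac DG(\ell/T)^{1/p}$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:optimal}
F(\bar x_T)-F^*\le5\,GD\Big(\frac{\ln(1/\delta)}T\Big)^{1-1/p}.
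\end{equation}
\end{theorem}
\end{result}

\begin{proof}
Let $\varphi(z)=\min\{z,z^2\}$, and set
\[
r_t=\norm{x_t-u},\qquad z_t=\frac{\eta_t\norm{g_t}}D,\qquad Y_t=\frac{r_{t+1}^2-r_t^2}{2D^2}.
\]
Since $r_t,r_{t+1}\le D$, inequality \eqref{eq:huberpath} of Lemma~\ref{lem:huber} with $\rho=D$ reads
\[
Y_t\le-\frac{\eta_t}{D^2}\ip{g_t}{x_t-u}+2\varphi(z_t).
\]
We have $|Y_t|\le1/2$. The projection is non-expansive, so also $|Y_t|\le|r_{t+1}-r_t|/D\le z_t$. These two bounds give $Y_t^2\le\varphi(z_t)$. As $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
\begin{equation}\label{eq:mgf}
\E_t\big[e^{Y_t}\big]\le1-\frac{\eta_t}{D^2}\ip{\nabla F(x_t)}{x_t-u}+3\,\E_t[\varphi(z_t)].
\end{equation}
Moreover $\varphi(z)\le z^p$, so $\E_t[\varphi(z_t)]\le(\eta_tG/D)^p$. Hence $V_t=\exp(r_t^2/(2D^2))\ge1$ satisfies $\E_t[V_{t+1}]\le(1-c_t)V_t$ with
\[
c_t=\frac{\eta_t}{D^2}\ip{\nabla F(x_t)}{x_t-u}-3\Big(\frac{\eta_tG}D\Big)^p .
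\]
By Lemma~\ref{lem:super}, with probability at least $1-\delta$ we have $\sum_{t\le T}c_t\le r_1^2/(2D^2)+\ell$ for all $T$. Multiplying by $D^2$ gives \eqref{eq:bounded}.

For \eqref{eq:optimal}, take $u=x^*$ and let $\eta$ be the stated step-size. By convexity, the left side of \eqref{eq:bounded} is at least $\eta T(F(\bar x_T)-F^*)$. The right side is at most $D^2(\frac12+4\ell)\le5D^2\ell$, because $\ell\ge1$.
\end{proof}

\paragraph{Discussion}
No algorithm improves on \eqref{eq:optimal} by more than a constant factor when $\ell\le T$, $\delta\le1/4$ and $R=D$. We recall the standard argument (cf.\ \cite{NY,LiuClip,Zhang}). Let
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{\frac12,\frac{\ell}{4T}\Big\},\qquad\text{so that}\qquad(1-\kappa)^T>e^{-2\kappa T}\ge\sqrt\delta .
\end{equation}
On $[0,D]$ take $F_\pm(x)=\pm ax$ with $a=G\kappa^q$, and $g_t=\pm a\chi_t/\kappa$ with independent Bernoulli$(\kappa)$ variables $\chi_t$. With probability greater than $\sqrt\delta\ge2\delta$, all gradients vanish and carry no information on the sign. For one of the signs, the error is therefore at least $aD/2$ with probability greater than $\delta$.

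The step-size need not depend on $\delta$. For $\eta_t\equiv D/(GT^{1/p})$, inequality \eqref{eq:bounded} gives error at most $(\ell+4)GDT^{-q}$ at every confidence level. Thus the error of the algorithm that is optimal in expectation already has an exponential tail.

The proof of \eqref{eq:bounded} uses $\nabla F(x_t)$ only as a name for $\E_t[g_t]$, so it applies to online gradient descent with changing convex losses. Suppose $\norm{\E_t[g_t]}\le M$ and $\E_t\norm{g_t-\E_t[g_t]}^p\le\sigma^p$. For $a,b\ge0$ we have $\varphi(a+b)\le4\varphi(\max\{a,b\})\le4a^2+4b^p$. Using this in \eqref{eq:mgf} replaces the last term of \eqref{eq:bounded} by $12\sum_t(M^2\eta_t^2+D^{2-p}\sigma^p\eta_t^p)$. For $\ell\ge1$ and $\eta_t\equiv D\min\{\sqrt{\ell/T}/M,\ (\ell/T)^{1/p}/\sigma\}$, the regret against any fixed comparator is then at most
\[
26\,D\big(M\sqrt{T\ell}+\sigma T^{1/p}\ell^{\,q}\big)\qquad\text{with probability at least }1-\delta .
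\]
For conditional moments, this answers the question on high-probability regret raised in \cite{LiuOCO}.

\paragraph{Comparison to prior work}
The bounded-domain part of \cite[Theorem 3.2]{FHL} has the numerator $D^{2-p}(\norm{x_1-x^*}^p+4G^p\sum_t\eta_t^p)$ and holds in expectation. Inequality \eqref{eq:bounded} has the same form and holds in high probability. The resulting sample complexity falls from $(GD/(\varepsilon\delta))^{p/(p-1)}$ to $(GD/\varepsilon)^{p/(p-1)}\ln(1/\delta)$.

The bounded-domain lower bound conjectured in \cite[Section 3.2]{FHL} has order $GD\,\delta^{-1/\alpha}T^{-(1-1/\alpha)}$ with $\alpha\in(p,2)$. It fails for the average iterate: for $T\asymp\delta^{-1/(\alpha-1)}$ and $\delta\to0$ it stays of order $GD$, while \eqref{eq:optimal} tends to zero. For $p=2$ on bounded sets, the recent comparison \cite{Suv} obtains the order $(\delta T)^{-1/2}$ without clipping and $\sqrt{\ell/T}$ with clipping. Theorem~\ref{thm:bounded} gives the second order for the first method.

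\subsection{Upper Bounds on Arbitrary Sets}\label{sec:any}

When $D$ is much larger than $R$, smaller step-sizes are better. In expectation, the effect of the noise at total step-size $S$ is measured by
\begin{equation}\label{eq:N}
N(S)=G^pT^{1-p}S^{p-1}\min\{D,GS\}^{2-p},\qquad\text{which satisfies}\qquad N(R^2/\Phi)=\Phi .
\end{equation}
To see the identity, write $N=\min\{N_1,N_2\}$ with the increasing functions $N_1(S)=G^2T^{1-p}S$ and $N_2(S)=G^pT^{1-p}D^{2-p}S^{p-1}$, and write $\Phi=\min\{\Phi_1,\Phi_2\}$ as in \eqref{eq:rates}. Infinite terms are omitted. Substitution gives $N_i(R^2/\Phi_i)=\Phi_i$. Hence $N_i(R^2/\Phi)\ge\Phi_i\ge\Phi$ for each $i$, with equality when $\Phi_i=\Phi$.

\begin{proposition}\label{prop:any}
Let Assumptions~\ref{ass:BM} and~\ref{ass:convex} hold, and let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\eta_t\equiv\frac R{12G}(\delta/T)^{1/p}$, then $F(\bar x_T)-F^*\le24\,GR\,\delta^{-1/p}T^{-q}$ with probability at least $1-\delta$.
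\item[(b)] If $\eta_t\equiv R^2/(\Phi T)$, then $\E[F(\bar x_T)-F^*]\le5\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eta$ for the step-size and $r_t=\norm{x_t-x^*}$. Jensen's inequality gives $\norm{\nabla F(x_t)}\le G$, so $\Delta_t\le Gr_t$.

(a) The noise $\psi_t=g_t-\nabla F(x_t)$ satisfies $\E_t\norm{\psi_t}^p\le(2G)^p$. Put $B=2G(T/\delta)^{1/p}$, so that $\eta B=R/6$. We work on the event of Lemma~\ref{lem:poly} with $u_t=\mathbf 1\{r_t\le2R\}(x^*-x_t)/(2R)$. On this event, $\sum_t\norm{g_t}^2\le2TG^2+8B^2\le9B^2$. Non-expansiveness and convexity give
\[
r_{t+1}^2\le r_t^2-2\eta\Delta_t+2\eta\ip{\psi_t}{x^*-x_t}+\eta^2\norm{g_t}^2 .
\]
If $n\le T$ and $r_1,\dots,r_n\le2R$, summing yields
\[
r_{n+1}^2+2\eta\sum_{t=1}^n\Delta_t\le R^2+16R\eta B+9\eta^2B^2=\Big(1+\frac83+\frac14\Big)R^2\le4R^2 .
\]
By induction this holds for $n=T$. Thus $F(\bar x_T)-F^*\le2R^2/(\eta T)$, as claimed.

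(b) Let $S=\eta T=R^2/\Phi$ and $\rho=\min\{D,GS\}$. Use the notation $H_t,\theta_t$ of Lemma~\ref{lem:huber} with $u=x^*$. Summing \eqref{eq:huberdrift} and using convexity shows that both $\max_{t\le T}\E[H_t]$ and $\eta\sum_{t\le T}\E[\theta_t\Delta_t]$ are at most
\[
C=\frac{R^2}2+2\rho^{2-p}G^p\eta^pT=\frac{R^2}2+2SN(S)=\frac52R^2 .
\]
If $\rho=D$, then $\theta_t=1$ for all $t$. Otherwise $\rho=GS$, and
\[
(1-\theta_t)\Delta_t\le G(r_t-\rho)_+\le GH_t/\rho=H_t/S .
\]
In both cases $\eta\sum_{t\le T}\E[(1-\theta_t)\Delta_t]\le C$. Hence $\E[F(\bar x_T)-F^*]\le2C/S=5\Phi$.
\end{proof}

The choice $\eta_t\equiv0$ has error at most $GR$. Together with \eqref{eq:optimal} and Proposition~\ref{prop:any}, this proves the upper bounds in Theorem~\ref{thm:main}.

\paragraph{Comparison to prior work}
Part (a) is a routine localization argument with a $\delta$-dependent step-size. Such a step-size is used for $p=2$ on bounded sets in \cite{Suv}, and the rate for fixed $\delta$ is in \cite{LiuExp}. In part (b), the second branch of $\Phi$ can also be derived from the one-step inequality of \cite{LiuOCO}. The first branch bounds the expected gap of the plain average without any diameter. In that situation, \cite{FHL} controls a sum whose weights depend on $x^*$, and \cite{LiuExp} controls the $p/2$-th moment.

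\subsection{Lower Bounds for All Schedules}\label{sec:lower}

Given a schedule, define
\[
s_t=\sum_{i<t}\eta_i\quad(1\le t\le T+1),\qquad \nu(I)=\sum_{t:\,s_t\in I}w_t .
\]
Thus $\nu$ is a probability measure on $[0,\infty)$ that records where the output puts its weight, with time measured by cumulative step-size. We show that an accurate schedule can put little weight on each dyadic interval, and then we sum over the intervals. The first lemma is a variant of \cite[Lemma 5.13]{FHL}.

\begin{lemma}\label{lem:jump}
Let $0<S\le s_{T+1}$, $\lambda\in(0,\frac14]$, $\sigma>0$ and $0<r\le\sigma ST^{-q}(2\lambda)^{-1/p}$. There are independent symmetric random variables $\zeta_1,\dots,\zeta_T$ with $\E|\zeta_t|^p\le\sigma^p$ for which the following \emph{jump event} has probability at least $\lambda/2$: exactly one variable $\zeta_\tau$ is nonzero, $s_\tau<S$, and $\eta_\tau\zeta_\tau=-r$.
\end{lemma}

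\begin{proof}
Let $I=\{t\le T:s_t<S,\ \eta_t>0\}$ and $A=\sum_{t\in I}\eta_t^p$. Since $\sum_{t\in I}\eta_t\ge S$, H\"older's inequality gives $A\ge S^pT^{1-p}$. For $t\in I$, let $\zeta_t$ take each of the values $\pm r/\eta_t$ with probability $\pi_t=\lambda\eta_t^p/A$, and let it be zero otherwise. For $t\notin I$, let $\zeta_t=0$. Then $\E|\zeta_t|^p\le2\lambda r^p/A\le\sigma^p$. The jump event has probability
\[
\sum_{\tau\in I}\pi_\tau\prod_{t\in I\setminus\{\tau\}}(1-2\pi_t)\ge\lambda(1-2\lambda)\ge\lambda/2.\qedhere
\]
\end{proof}

The next lemma gives one instance for early weights, one for each intermediate scale, and one for late weights.

\begin{lemma}\label{lem:tests}
Fix a schedule, $S>0$ and $\lambda\in(0,\frac14]$. Each of the following statements holds for some instance in $\cP$.
\begin{enumerate}
\item[(i)] If $R/(2S)\le G$, then $F(x^w)-F^*\ge\frac{R^2}{4S}\,\nu([0,S])$ surely.
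\item[(ii)] If $0<r\le\min\{D,\ GS,\ \frac12GST^{-q}(2\lambda)^{-1/p}\}$, then $F(x^w)-F^*\ge\frac{r^2}{8S}\,\nu([S,2S])$ with probability at least $\lambda/2$.
\item[(iii)] If $D\le\frac12GST^{-q}(2\lambda)^{-1/p}$ and $\kappa\in(0,1)$, then $F(x^w)-F^*\ge\frac12GD\kappa^q\,\nu([S,\infty))$ with probability at least $\frac\lambda2(1-\kappa)^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cX=[0,D]\cap\R$, $x_1=R$ and $F(x)=ax$ with $a>0$. The error $a\sum_tw_tx_t$ is a sum of nonnegative terms, so we may discard any of them. A step with $g_t=a$ lowers the iterate by at most $a\eta_t$.

(i) Let $g_t=a=R/(2S)$. Then $x_t\ge R-as_t\ge R/2$ whenever $s_t\le S$.

In (ii) and (iii) we may assume $S\le s_{T+1}$, since otherwise $\nu([S,\infty))=0$. Let $\zeta_t$ be given by Lemma~\ref{lem:jump} with $\sigma=G/2$, taking $r=D$ in (iii). On the jump event, $s_t\ge S$ implies $t>\tau$.

(ii) Let $a=r/(4S)\le G/4$ and $g_t=a+\zeta_t$. Assumption~\ref{ass:BM} holds by Minkowski's inequality. On the jump event,
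\[
x_{\tau+1}\ge\min\{D,\ x_\tau+r-a\eta_\tau\}\ge r-a\eta_\tau .
\]
Therefore $x_t\ge r-as_t\ge r/2$ whenever $s_t\in[S,2S]$.

(iii) Let $a=G\kappa^q/2$ and $g_t=a\chi_t/\kappa+\zeta_t$. Here the $\chi_t$ are Bernoulli$(\kappa)$ variables, independent of each other and of the $\zeta_t$. The variable $a\chi_t/\kappa$ has mean $a$ and $L^p$-norm $G/2$, so Assumption~\ref{ass:BM} holds. If the jump event occurs and all $\chi_t$ vanish, then $x_t=D$ for every $t>\tau$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix a schedule. In each part we choose $S_0>0$ and $S_*\in(0,\infty]$, put $S_j=2^jS_0$, and use
\begin{equation}\label{eq:cover}
1\le\nu([0,S_0])+\sum_{j\ge0:\,S_j<S_*}\nu([S_j,2S_j])+\nu([S_*,\infty)).
\end{equation}
If $D=\infty$, then $S_*=\infty$, the last term is absent, and terms with $D$ in the denominator are zero.

\emph{High probability.} Suppose $\Pr(F(x^w)-F^*>\varepsilon)\le\delta$ on all of $\cP$. Then every error level that is reached with probability greater than $\delta$ is at most $\varepsilon$. Take $\kappa$ from \eqref{eq:kappa}, and set
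\begin{equation}\label{eq:K}
K=G\min\Big\{1,\ \frac{1}{2T^q(8\delta)^{1/p}}\Big\},\qquad S_0=\frac RK,\qquad S_*=\frac{2D}{G\kappa^q}.
\end{equation}
Lemma~\ref{lem:tests}(i) gives $\nu([0,S_0])\le4\varepsilon/(KR)$. Part (ii), with $\lambda=4\delta$ and $r=\min\{D,KS_j\}=\min\{D,2^jR\}$, gives
\[
\nu([S_j,2S_j])\le\frac{8\varepsilon S_j}{r^2}\le8\varepsilon\Big(\frac{2^{-j}}{KR}+\frac{S_j}{D^2}\Big).
\]
The sum of these bounds over $S_j<S_*$ is at most $16\varepsilon/(KR)+32\varepsilon/(GD\kappa^q)$.

For part (iii), take $S=S_*$ and $\lambda=2\sqrt\delta\le1/4$. Its hypothesis becomes $(4\sqrt\delta)^{1/p}\le(\kappa T)^{-q}$. This holds because $4\sqrt\delta\le1$, $1/p\ge q$ and $\ell\sqrt\delta\le1$ imply
\[
(4\sqrt\delta)^{1/p}\le(4\sqrt\delta)^q\le(4/\ell)^q\le(\kappa T)^{-q}.
\]
By \eqref{eq:kappa}, the probability in (iii) exceeds $\delta$. Hence $\nu([S_*,\infty))\le2\varepsilon/(GD\kappa^q)$.

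Finally, $KR\ge\Psi/16$. Also $GD\kappa^q\ge\Psi/2$, because $q\le1/2$ and $D\ge R$. So \eqref{eq:cover} yields
\[
1\le\frac{20\varepsilon}{KR}+\frac{34\varepsilon}{GD\kappa^q}\le\frac{388\,\varepsilon}{\Psi}.
\]

\emph{Expectation.} Suppose $\E[F(x^w)-F^*]\le\varepsilon$ on all of $\cP$. Set $S_0=R^2/\Phi$ and $S_*=DT^q/G$. Since $\Phi\le GR$, part (i) applies and gives $\nu([0,S_0])\le4\varepsilon/\Phi$. For $S_j<S_*$, apply part (ii) with
\[
r=\min\{D,GS_j\},\qquad\lambda=\frac12\Big(\frac{GS_j}{2rT^q}\Big)^p\le2^{-1-p}\le\frac14 .
\]
By \eqref{eq:N}, we have $N(S_j)\ge2^{j(p-1)}\Phi$. Therefore
\[
\varepsilon\ge\frac{\lambda r^2}{16S_j}\,\nu([S_j,2S_j])=\frac{N(S_j)}{2^{5+p}}\,\nu([S_j,2S_j])\ge\frac{2^{j(p-1)}\Phi}{128}\,\nu([S_j,2S_j]).
\]
Part (iii) applies with $S=S_*$, $\lambda=2^{-1-p}\ge1/8$ and $\kappa=1/(2T)$, for which $(1-\kappa)^T\ge1/2$. Since $\Phi\le GDT^{-q}$, it gives $\nu([S_*,\infty))\le128\varepsilon/\Phi$. Using $1-2^{1-p}\ge(p-1)/2$ in \eqref{eq:cover}, we conclude that
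\[
1\le\frac\varepsilon\Phi\Big(4+\frac{256}{p-1}+128\Big)\le\frac{388\,\varepsilon}{(p-1)\Phi}.\qedhere
\]
\end{proof}

Averaging is essential in Theorem~\ref{thm:bounded}. For the last iterate, the polynomial factor remains even when $D=R$.

\begin{proposition}\label{prop:last}
Let $\delta\in(0,1/16]$. For any step-sizes $\eta_1,\dots,\eta_T\ge0$, there is an instance in $\cP$ on which, with probability at least $2\delta$,
\[
F(x_{T+1})-F^*\ge\frac{GR}{100}\min\{1,\ \delta^{-1/p}T^{-q}\}.
\]
\end{proposition}

\begin{proof}
Take $K$ and $S_0$ from \eqref{eq:K}. It suffices to obtain the error $3KR/16$. If $s_{T+1}\le S_0$, Lemma~\ref{lem:tests}(i) gives $KR/4$.

Otherwise, let $k$ be the largest index with $\sum_{t=k}^T\eta_t\ge S_0$. Apply Lemma~\ref{lem:jump} to the sequence $(0,\dots,0,\eta_k,\dots,\eta_T)$ with $S=S_0$, $r=R$, $\lambda=4\delta$ and $\sigma=G/2$. In the linear problem of Lemma~\ref{lem:tests}, take $a=K/4$ and $g_t=a+\zeta_t+a\operatorname{sign}(\zeta_t)$, where $\operatorname{sign}(0)=0$. This oracle has mean $a$ and $L^p$-norm at most $2a+G/2\le G$. On the jump event, $\tau\ge k$ and $\eta_\tau g_\tau=-R$, so $x_{\tau+1}\ge R$. The remaining step-sizes sum to less than $S_0$. Hence $x_{T+1}\ge R-aS_0=3R/4$.
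\end{proof}

\paragraph{Discussion}
Theorem~\ref{thm:main} shows that the change from logarithmic to polynomial confidence dependence occurs at $D/R\asymp\delta^{-1/p}\ell^{-q}$. The lower bounds concern \SGD{} that projects onto the given set $\cX$. If one can project onto the intersection of $\cX$ with the ball of radius $R$ around $x_1$, then \eqref{eq:optimal} applies with $D=2R$. Without such a projection, the expected error for $D=\infty$ has order $T^{-(p-1)/2}$, whereas suitable mirror descent attains $T^{-(p-1)/p}$ \cite{NY,Vural}. So for $p<2$, the diameter assumption behind the optimal expected rate in \cite{FHL,LiuOCO} cannot be removed.

The noise in our instances is independent, but its law depends on $t$. One extra coordinate removes this dependence. For small $\gamma>0$, add a variable $y\in[0,\gamma s_{T+1}]$ with objective $\gamma y$ and exact gradient, started at the right endpoint. Then $y_t=\gamma(s_{T+1}-s_t)$ identifies $t$ among the steps with $\eta_t>0$. The oracle can therefore be written as a fixed function of the query point and an i.i.d.\ uniform sample. The error does not decrease, and the changes in $G,R,D$ vanish as $\gamma\to0$.

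\paragraph{Comparison to prior work}
The lower bound of \cite[Theorem 3.3]{FHL} is proved on $\R$ for $p<2$. Its exponents involve an auxiliary index $\alpha>p$, and it leaves a gap between $\delta^{-1/\alpha}$ and $\delta^{-1}$. It also covers momentum methods, which ours does not. For \SGD, Theorem~\ref{thm:main} has the exact exponents, includes $p=2$ and holds for every diameter. Proposition~\ref{prop:last} confirms the expectation of \cite{FHL} that a polynomial lower bound survives projection for the last iterate.

\section{Strongly Convex Setting}

\begin{assumption}\label{ass:sc}
For some $\mu>0$, the function $F-\frac\mu2\norm\cdot^2$ is convex on $\cX$, and $F$ has a minimizer $x^*\in\cX$.
\end{assumption}

Here the relevant distance to $x^*$ is much smaller than the diameter, so the projection does not stop harmful jumps. We show that the trajectory nevertheless spends most of its time near $x^*$, and we discard the excursions afterwards.

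Given the iterates indexed by $W=\{n+1,\dots,2n\}$, consider the closed balls that are centered at one of them and contain $x_t$ for more than $n/2$ indices $t\in W$. Choose such a ball of smallest radius, and let $J\subseteq W$ index the iterates in it. The \emph{trimmed average} is $\hat x=|J|^{-1}\sum_{t\in J}x_t$.

\begin{result}
\begin{theorem}\label{thm:sc}
Let Assumptions~\ref{ass:BM} and~\ref{ass:sc} hold, $\delta\in(0,1)$, $\beta=\lceil16\ln(2/\delta)\rceil$ and $n\ge\beta$. Run \SGD{} with $\eta_t=\beta/(\mu t)$ for $T=2n$ steps. With probability at least $1-\delta$,
\[
F(\hat x)-F^*+\frac\mu2\norm{\hat x-x^*}^2\le2^{17}\,\frac{G^2}\mu\Big(\frac\beta n\Big)^{2(1-1/p)}.
\]
\end{theorem}
\end{result}

\begin{proof}
Let $r_t=\norm{x_t-x^*}$ and $\Gamma_t=\ip{\nabla F(x_t)}{x_t-x^*}$. Strong convexity gives
\begin{equation}\label{eq:Gamma}
\Gamma_t\ge\Delta_t+\frac\mu2r_t^2\ge\mu r_t^2 .
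\end{equation}
Apply Lemma~\ref{lem:huber} with $u=x^*$ and $\rho=32^{1/p}(G/\mu)(\beta/n)^q$. Then \eqref{eq:huberdrift} becomes
\begin{equation}\label{eq:scdrift}
\E_t[H_{t+1}]\le H_t-\eta_t\theta_t\Gamma_t+bt^{-p},\qquad b=\frac{\rho^2\beta n^{p-1}}{16}.
\end{equation}

\emph{The first half of the run.} Let $h_t=\E[H_t]$, which is finite by \eqref{eq:scdrift}. By \eqref{eq:Gamma}, we have $\theta_t\Gamma_t\ge\mu\min\{r_t^2,\rho r_t\}\ge\mu H_t$. Hence $h_{t+1}\le(1-\beta/t)h_t+bt^{-p}$. Put $C=b/(\beta-1)$. By induction on $t\ge\beta$,
\[
h_{t+1}\le\Big(1-\frac\beta t\Big)Ct^{1-p}+bt^{-p}=Ct^{1-p}\Big(1-\frac1t\Big)\le C(t+1)^{1-p}.
\]
The case $t=\beta$ needs no hypothesis, since the coefficient of $h_\beta$ is zero. In particular, $h_{n+1}\le Cn^{1-p}\le\rho^2$.

\emph{The second half of the run.} Let $V_t=1+H_t/\rho^2$, so that $\E[V_{n+1}]\le2$. The quantity $\rho^2V_t/\theta_t$ equals $\rho^2+r_t^2/2$ if $r_t\le\rho$, and $r_t^2+\rho r_t/2$ otherwise. In both cases it is at most $(\rho+r_t)^2$. For $t\in W$ we have $\eta_t\ge\beta/(2\mu n)$ and $bt^{-p}\le\rho^2\beta/(16n)$. As $V_t\ge1$, inequality \eqref{eq:scdrift} gives $\E_t[V_{t+1}]\le(1-c_t)V_t$ with
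\[
c_t=\frac\beta{2\mu n}\cdot\frac{\Gamma_t}{(\rho+r_t)^2}-\frac\beta{16n}.
\]
By Lemma~\ref{lem:super}, with probability at least $1-\delta$ we have $\sum_{t\in W}c_t\le\ln(2/\delta)\le\beta/16$. On this event,
\begin{equation}\label{eq:occupation}
\frac1n\sum_{t\in W}\frac{\Gamma_t}{(\rho+r_t)^2}\le\frac\mu4 .
\end{equation}

\emph{The output.} Assume \eqref{eq:occupation}. By \eqref{eq:Gamma}, all summands are nonnegative, and those with $r_t>3\rho$ are at least $9\mu/16$. There are thus at most $4n/9$ such indices, and the set $I=\{t\in W:r_t\le3\rho\}$ has more than $n/2$ elements.

A ball of radius $6\rho$ around an iterate indexed by $I$ contains all iterates indexed by $I$. So the selected ball has radius at most $6\rho$. The two majorities $I$ and $J$ intersect, which gives $r_t\le15\rho$ for all $t\in J$. Convexity, \eqref{eq:Gamma} and \eqref{eq:occupation} now yield
\[
F(\hat x)-F^*+\frac\mu2\norm{\hat x-x^*}^2\le\frac1{|J|}\sum_{t\in J}\Gamma_t\le\frac2n(16\rho)^2\cdot\frac{n\mu}4=128\mu\rho^2 .
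\]
The claim follows from $32^{2/p}\le2^{10}$.
\end{proof}

\paragraph{Discussion}
The radius $\rho$ depends on $p$ and $G$, but it appears only in the proof. The step-sizes do not depend on the horizon either. The price is in the output rule, which stores $n$ iterates and takes $O(n^2d)$ operations if implemented directly.

The rate is minimax optimal for $\delta\le1/4$. To see this in our model, repeat the argument around \eqref{eq:kappa} with $a=G\kappa^q/2$, the functions $F_\pm(x)=\frac\mu2x^2\pm ax$ on $[-a/\mu,a/\mu]$, and $g_t=\mu x_t\pm a\chi_t/\kappa$. Every algorithm then has error at least $a^2/(2\mu)$ with probability greater than $\delta$ for one of the signs.

\paragraph{Comparison to prior work}
The moment bounds of \cite[Theorem 4.2]{FHL} and \cite{LiuExp} also need no knowledge of $p$, but they give the confidence factor $\delta^{-2/p}$. The methods of \cite{LiuClip,Zhang} attain the factor $\ell^{2q}$, using thresholds set from the moment parameters. Theorem~\ref{thm:sc} has both advantages.

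Selecting a small ball that contains a majority is the robust distance estimation device of \cite{NY,Hsu}. It is normally applied to independent runs and controls distances. The extension to function values in \cite{Davis} uses smoothness and auxiliary proximal problems. Here the points come from one trajectory, and \eqref{eq:occupation} controls their function values without smoothness.

\section{Non-Convex Setting}

In this section the problem is unconstrained and smooth, and only the noise has to satisfy a moment bound.

\begin{assumption}\label{ass:nc}
$\cX=\R^d$, $\nabla F$ is $L$-Lipschitz and $\Delta_1\le\Delta$, where $L,\Delta>0$. For some $p\in(1,2]$ and $\sigma>0$, the noise $\psi_t=g_t-\nabla F(x_t)$ satisfies
\[
p\text{-BCM}\qquad\E_t[\psi_t]=0,\qquad\E_t\norm{\psi_t}^p\le\sigma^p .
\]
\end{assumption}

We use the standard consequence $\norm{\nabla F(x)}^2\le2L(F(x)-F^*)$ of smoothness.

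\subsection{Upper Bounds for SGD}

\begin{result}
\begin{theorem}\label{thm:nc}
Let Assumption~\ref{ass:nc} hold and $\delta\in(0,1/2]$. Each of the following bounds holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] If $\eta_t\equiv\min\big\{\frac1{2L},\ \frac{\sqrt{\Delta/L}}{9\sigma}(\delta/T)^{1/p}\big\}$, then
\[
\frac1T\sum_{t=1}^T\norm{\nabla F(x_t)}^2\le\min\Big\{4L\Delta,\ \frac{8L\Delta}T+\frac{36\,\sigma\sqrt{L\Delta}}{\delta^{1/p}T^q}\Big\}.
\]
\item[(b)] If $\sup F-F^*\le\Lambda\in(0,\infty)$ and $\eta_t\equiv\min\big\{\frac1L,\ \frac{\sqrt{2\Lambda/L}}\sigma(\ell/T)^{1/p}\big\}$, then
\[
\frac1T\sum_{t=1}^T\norm{\nabla F(x_t)}^2\le\frac{24L\Lambda\ell}T+17\,\sigma\sqrt{L\Lambda}\Big(\frac\ell T\Big)^q .
\]
\end{enumerate}
\end{theorem}
\end{result}

\begin{proof}
Write $\eta$ for the step-size.

(a) Smoothness, $\norm{g_t}^2\le2\norm{\nabla F(x_t)}^2+2\norm{\psi_t}^2$ and $\eta L\le1/2$ give
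\[
\Delta_{t+1}\le\Delta_t-\frac\eta2\norm{\nabla F(x_t)}^2-\eta\ip{\nabla F(x_t)}{\psi_t}+L\eta^2\norm{\psi_t}^2 .
\]
Put $B=\sigma(T/\delta)^{1/p}$, so that $\eta B\le\frac19\sqrt{\Delta/L}$. We work on the event of Lemma~\ref{lem:poly} with $u_t=\mathbf 1\{\Delta_t\le2\Delta\}\nabla F(x_t)/(2\sqrt{L\Delta})$. If $n\le T$ and $\Delta_1,\dots,\Delta_n\le2\Delta$, then
\[
\Delta_{n+1}+\frac\eta2\sum_{t=1}^n\norm{\nabla F(x_t)}^2\le\Delta+8\sqrt{L\Delta}\,\eta B+4L\eta^2B^2\le\Big(1+\frac89+\frac4{81}\Big)\Delta\le2\Delta .
\]
By induction this holds for all $n\le T$. So each squared gradient norm is at most $4L\Delta$, and their average is at most $4\Delta/(\eta T)$. Substituting $\eta$ proves (a).

(b) Let $\rho=\sqrt{2\Lambda/L}$. Then $\norm{\nabla F}\le L\rho$ everywhere, so \eqref{eq:taylor} applies to $F/L$. The point $y_t=x_t-\eta\nabla F(x_t)$ is $\cF_{t-1}$-measurable and satisfies $F(y_t)\le F(x_t)-\frac\eta2\norm{\nabla F(x_t)}^2$. Expanding $F(x_{t+1})=F(y_t-\eta\psi_t)$ by \eqref{eq:taylor} and using $\varphi(z)\le z^p$, we get
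\[
\E_t[\Delta_{t+1}]\le\Delta_t-\frac\eta2\norm{\nabla F(x_t)}^2+4\Lambda\Big(\frac{\eta\sigma}\rho\Big)^p .
\]
We have $(\eta\sigma/\rho)^p\le\ell/T$. Thus $V_t=1+\Delta_t/\Lambda\in[1,2]$ satisfies $\E_t[V_{t+1}]\le(1-c_t)V_t$ with $c_t=\eta\norm{\nabla F(x_t)}^2/(4\Lambda)-4\ell/T$. By Lemma~\ref{lem:super}, with probability at least $1-\delta$ we have $\sum_{t\le T}c_t\le\ln(2/\delta)\le2\ell$. The average squared gradient norm is then at most $24\Lambda\ell/(\eta T)$, which proves (b).
\end{proof}

\subsection{Lower Bound for All Schedules}

\begin{result}
\begin{theorem}\label{thm:nclower}
Let $p\in(1,2]$, $L,\Delta,\sigma>0$, $T\ge1$ and $\delta\in(0,1/16]$. For every schedule $(\eta,w)$ there is a one-dimensional instance satisfying Assumption~\ref{ass:nc} on which, with probability at least $2\delta$,
\[
\Big(\sum_{t=1}^{T+1}w_t|F'(x_t)|\Big)^2\ge2^{-16}\min\Big\{L\Delta,\ \frac{\sigma\sqrt{L\Delta}}{\delta^{1/p}T^q}\Big\}.
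\]
\end{theorem}
\end{result}

We apply the dyadic argument of Section~\ref{sec:lower} to the two types of hard functions in \cite[Section 5.4]{FHL}. One is a long slope. The other is the following barrier.

\begin{lemma}[{\cite[Lemma 5.14]{FHL}}]\label{lem:barrier}
Let $L,y,a>0$ and $U\ge4/L$ satisfy $a^2\le2^{-8}Ly^2/U$. There is a function $F:\R\to\R$ with $L$-Lipschitz derivative and a global minimum at $0$ such that $F'=-a$ on $[y,y+aU]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nclower}]
Define $s_t$ and $\nu$ as in Section~\ref{sec:lower}, take $x_1=0$, and set
\[
K=\sigma T^{-q}(8\delta)^{-1/p},\qquad\gamma^2=\min\{L\Delta/2,\ K\sqrt{L\Delta}\},\qquad S_j=2^j\Delta/\gamma^2\ge2/L .
\]
The number $\gamma^2$ is at least one eighth of the minimum in the theorem. It therefore suffices to obtain $\sum_tw_t|F'(x_t)|\ge\gamma/80$. Since $2+\sum_{j\ge0}2^{(9-j)/2}<80$, one of the following cases occurs.

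\emph{Case I: $\nu([0,S_0])\ge2/80$.} Let $a=\gamma/2$ and use exact gradients. Let $F'$ equal $-a$ on $(-\infty,aS_0]$, then increase with slope $L$ until it reaches zero, and then stay at zero. We have $\Delta_1=a^2S_0+a^2/(2L)\le\Delta$. Whenever $s_t\le S_0$, we have $x_t=as_t$ and $|F'(x_t)|=a$. The weighted sum is at least $\gamma/80$.

\emph{Case II: $\nu([S_j,2S_j])\ge2^{(9-j)/2}/80$ for some $j\ge0$.} In particular, $S_j\le s_{T+1}$. Take $F$ from Lemma~\ref{lem:barrier} with $y=KS_j$, $U=2S_j$ and $a=2^{(j-9)/2}\gamma$. This is allowed because
\[
2^{-8}Ly^2/U=2^{j-9}L\Delta K^2/\gamma^2\ge2^{j-9}\gamma^2 .
\]
Let $g_t=F'(x_t)+\zeta_t$, with $\zeta_t$ from Lemma~\ref{lem:jump} for $S=S_j$, $r=y$ and $\lambda=4\delta$. The jump event has probability at least $2\delta$. On this event the iterates stay at $0$ until $x_{\tau+1}=y$. After that, $x_t=y+a(s_t-s_{\tau+1})$ as long as $s_t\le U$. Thus $|F'(x_t)|=a$ whenever $s_t\in[S_j,2S_j]$, and the weighted sum is at least $\gamma/80$.
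\end{proof}

\paragraph{Discussion}
By Jensen's inequality, Theorem~\ref{thm:nc}(a) also bounds the criterion of Theorem~\ref{thm:nclower} with uniform weights. Whenever the noise term dominates $L\Delta/T$, the two results match up to an absolute constant in all of $L,\Delta,\sigma,T,p$ and $\delta$. Part (b) does not contradict the lower bound, because the barrier in Case II can be much higher than $\Delta$. The pair $(\Delta,\Lambda)$ plays the role that $(R,D)$ plays in the convex setting.

\paragraph{Comparison to prior work}
Theorems 5.10 and 5.11 of \cite{FHL} match for fixed $\delta$ and differ by a factor $\delta^{-1/p}$. In the unconstrained case, Theorem~\ref{thm:nc}(a) removes this gap by scaling the step-size with $\delta^{1/p}$. Theorem~\ref{thm:nclower} removes the restriction to non-increasing step-sizes and uniform weights, so warm-up and cyclic schedules do not help. Clipped and normalized methods still have a better exponent of $T$ when $p<2$ (see, e.g., \cite{Hubler}), and we do not claim that part (b) is optimal.

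\section*{Conclusion}

Logarithmic confidence dependence under heavy-tailed noise does not require modifying the gradients. A bounded domain suffices for convex problems, a trimmed output suffices for strongly convex problems, and a bounded objective suffices for smooth non-convex problems. In the first two cases the rates are minimax optimal. Without boundedness, the exact confidence factor of \SGD{} with fixed weights is $\delta^{-1/p}$ in both the convex and the non-convex setting.

We do not know whether trimming is necessary in Theorem~\ref{thm:sc}. It would also be interesting to determine the exact rates under separate bounds on the mean gradient and the noise, and for momentum methods.

\appendix
\section{Useful Lemmas}

For $\rho>0$, define the Huber function by $\mathcal H_\rho(v)=\frac12\norm v^2$ if $\norm v\le\rho$, and $\mathcal H_\rho(v)=\rho\norm v-\frac12\rho^2$ otherwise. Recall that $\varphi(z)=\min\{z,z^2\}\le z^p$ for $z\ge0$.

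\begin{lemma}\label{lem:huber}
If $f:\R^d\to\R$ has a $1$-Lipschitz gradient of norm at most $\rho$, then for all $v,v'\in\R^d$,
\begin{equation}\label{eq:taylor}
f(v+v')\le f(v)+\ip{\nabla f(v)}{v'}+2\rho^2\varphi(\norm{v'}/\rho).
\end{equation}
For $u\in\cX$, put $H_t=\mathcal H_\rho(x_t-u)$ and $\theta_t=\rho/\max\{\rho,\norm{x_t-u}\}$. The iterates of \SGD{} satisfy
\begin{equation}\label{eq:huberpath}
H_{t+1}\le H_t-\eta_t\theta_t\ip{g_t}{x_t-u}+2\rho^2\varphi(\eta_t\norm{g_t}/\rho),
\end{equation}
and under Assumption~\ref{ass:BM},
\begin{equation}\label{eq:huberdrift}
\E_t[H_{t+1}]\le H_t-\eta_t\theta_t\ip{\nabla F(x_t)}{x_t-u}+2\rho^{2-p}G^p\eta_t^p .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ we have $\norm{\nabla f(v+sv')-\nabla f(v)}\le2\min\{\norm{v'},\rho\}$. Integrating along the segment gives \eqref{eq:taylor}.

The gradient of $\mathcal H_\rho$ is the projection onto the ball of radius $\rho$ around the origin. So \eqref{eq:taylor} applies to $\mathcal H_\rho$, and $\nabla\mathcal H_\rho(x_t-u)=\theta_t(x_t-u)$. Since $\mathcal H_\rho$ increases with the norm and $\Pi_\cX$ is non-expansive, $H_{t+1}\le\mathcal H_\rho(x_t-u-\eta_tg_t)$. This proves \eqref{eq:huberpath}. Taking conditional expectations gives \eqref{eq:huberdrift}.
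\end{proof}

\begin{lemma}\label{lem:super}
Let $V_t\ge1$ and $c_t\in\R$ be $\cF_{t-1}$-measurable, with $\E[V_m]<\infty$. Suppose $\E_t[V_{t+1}]\le(1-c_t)V_t$ for all $t$ in a finite or infinite integer interval starting at $m$. Then, with probability at least $1-\delta$, for all $n$ in this interval,
\[
\sum_{t=m}^nc_t\le\ln\frac{\E[V_m]}\delta .
\]
\end{lemma}

\begin{proof}
Since $1-c\le e^{-c}$, the process $Z_n=V_n\exp(\sum_{t=m}^{n-1}c_t)$ is a nonnegative supermartingale with respect to $(\cF_{n-1})$. Ville's maximal inequality gives $\Pr(\sup_nZ_n>\E[Z_m]/\delta)\le\delta$. The claim follows from $Z_m=V_m$ and $V_{n+1}\ge1$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\psi_t$ be $\cF_t$-measurable with $\E_t[\psi_t]=0$ and $\E_t\norm{\psi_t}^p\le s^p$, where $s>0$. Let $u_t$ be $\cF_{t-1}$-measurable with $\norm{u_t}\le1$, and put $B=s(T/\delta)^{1/p}$. With probability at least $1-\delta$,
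\[
\sum_{t=1}^T\norm{\psi_t}^2\le4B^2\qquad\text{and}\qquad\max_{n\le T}\Big|\sum_{t=1}^n\ip{\psi_t}{u_t}\Big|\le4B .
\]
\end{lemma}

\begin{proof}
By Markov's inequality, $\sum_t\norm{\psi_t}^p\le2B^p$ with probability at least $1-\delta/2$. In that case $\sum_t\norm{\psi_t}^2\le(2B^p)^{2/p}\le4B^2$.

The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_tX_t|^p\le2\sum_t\E|X_t|^p$ for real martingale differences $X_t$ and $p\in[1,2]$. Together with Doob's maximal inequality, it shows that the second bound fails with probability at most $2Ts^p/(4B)^p\le\delta/2$.
\end{proof}

\end{document}
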